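# Lie theory in tangent ∞-categories: formal groups are spectral Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the formal groups defined by the axioms of a tangent ∞-category form an ∞-category equivalent to that of connective spectral Lie algebras. No ground ring or hypothesis on the characteristic is needed. It follows that the vector fields on any object of a tangent ∞-category with negatives form a spectral Lie algebra, and that every connective spectral Lie algebra arises in this way. We also prove the conjecture of Aintablian and Blohmann that differentiable stacks form a higher tangent category.

## 1. Introduction

### Previous results

Rosický [Ro] introduced tangent categories as a setting for the Lie bracket of vector fields. A proof of the Jacobi identity was published by Cockett and Cruttwell [CC]. Aintablian and Blohmann [AB] showed that a scalar multiplication extends the bracket to a Cartan calculus, and Blohmann [Bl] did the same with cubical forms. Lanfranchi [La] studies the Lie algebras of group objects. All of this concerns 1-categories.

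Bauer, Burke and Ching [BBC] defined tangent ∞-categories. They list the Lie bracket among the constructions that they expect to have a higher analogue. Aintablian and Blohmann also propose passing to this setting, and conjecture that differentiable stacks are an example [AB, §§1.1, 7.11]. Vector fields on such stacks [Hep] are known to form a Lie 2-algebra [BL, OW].

In deformation theory, formal groups correspond to dg Lie algebras in characteristic zero [Lu, Pr], and to partition Lie algebras in general [BM]. These theorems need a ground ring and a functor defined on all derived Artinian algebras. A tangent structure provides neither. It cannot even be evaluated on $\mathbb N[x]/(x^3)$.

### New results

Let $\mathrm{Weil}$ be the ∞-category of Weil algebras of [BBC], recalled in §2. A *formal group* is a functor $G$ from $\mathrm{Weil}$ to ∞-groups, with $G(\mathbb N)=*$, that preserves the pullbacks occurring in the tangent category axioms.

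Put $W=\mathbb N[x]/(x^2)$ and $W\otimes W=\mathbb N[a,b]/(a^2,b^2)$. For $v\in G(W)$, write $v_a$, $v_b$, $\ell(v)$ for its images under $x\mapsto a$, $x\mapsto b$, $x\mapsto ab$.

Let $\mathbb L$ be the spectral Lie operad, the Koszul dual of the cocommutative cooperad [Ch1, BH]. A *spectral Lie algebra* is a spectrum $V$ with an $\mathbb L$-algebra structure on $\Sigma V$. With this shift the bracket has degree zero, and the operad has connective terms whose $\pi_0$ is the classical Lie operad.

**Theorem A.** *There is an equivalence of ∞-categories*
$$\mathrm{Lie}\colon\{\text{formal groups}\}\xrightarrow{\ \simeq\ }\{\text{connective spectral Lie algebras}\}$$
*with $\Omega^\infty\mathrm{Lie}(G)\simeq G(W)$. On $\pi_0$ the bracket is determined by*
$$\ell[v,w]=v_a\,w_b\,v_a^{-1}w_b^{-1}.\tag{1}$$

**Theorem B.** *The vector fields on an object $M$ of a tangent ∞-category with negatives form a connective spectral Lie algebra $\mathfrak X(M)$. In a tangent 1-category its bracket is Rosický's.*

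**Theorem C.** *Every connective spectral Lie algebra is equivalent to $\mathfrak X(M)$ for an object $M$ of some cartesian tangent ∞-category with negatives. Every abelian group with a bilinear antisymmetric bracket satisfying the Jacobi identity is $\mathfrak X(M)$ in some cartesian Rosický tangent 1-category.*

So even in the classical setting, Theorem C determines all identities satisfied by the bracket. For example, $[v,v]=0$ does not follow from Rosický's axioms: take $\mathbb F_2v\oplus\mathbb F_2z$ with $[v,v]=z$ central.

**Theorem D.** *For $1\le n\le\infty$, the stacks presented by Lie $n$-groupoids form a cartesian tangent ∞-category with negatives, with $T$ computed levelwise on presentations.*

The case $n=1$ is the conjecture of [AB, §7.11]. To my knowledge all four theorems are new. Theorem A is the main result. Differential forms are not treated here.

### Method

Koszul duality between Lie algebras and cocommutative coalgebras is not an equivalence in spectra. We therefore attach to a formal group a coalgebra in an auxiliary category $\mathcal E$ of multilinear data, where it is an equivalence. This strategy is modelled on Francis and Gaitsgory [FG]. A Poincaré–Birkhoff–Witt argument and the vertical lift axiom then show that the resulting Lie algebra in $\mathcal E$ comes from a single spectrum.

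We write $\mathcal S$ for spaces, $\mathrm{Sp}$ for spectra, $\mathbb S$ for the sphere spectrum, and $\mathrm{map}$ for mapping spectra. We use [HA] freely and enlarge the universe when needed.

## 2. Weil algebras and formal groups

For a finite pointed set $K$, let
$$W^K=\mathbb N[x_k:k\in K]/(x_*,\ x_kx_l).$$
Thus $W=W^{S^0}$. A *Weil algebra* is a finite tensor product of such semirings.

A morphism $A\to B$ in $\mathrm{Weil}$ assigns to each generator of $A$ a finite set whose elements are labelled by nonzero, nonconstant monomials of $B$. Sending each generator to the sum of its labels must define a semiring homomorphism. The 2-morphisms are label-preserving bijections. To compose, one substitutes, expands, and discards terms that are zero. This is the (2,1)-category $\mathrm{Weil}_\infty$ of [BBC]. Its homotopy category is Leung's category of Weil algebras [Le].

The object $\mathbb N$ is a zero object and $\otimes$ is the coproduct. Sending $A$ to its set of nonzero monomials gives a symmetric monoidal functor to spans of finite sets. Morphisms that send each generator to a monomial or to $0$ have no nontrivial automorphisms, so diagrams of them need no coherence data. In particular $K\mapsto W^K$ is a functor on $\mathrm{Fin}_*$.

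The *tangent squares* are
$$
\text{(F)}\ \ \begin{matrix}A\otimes W^{J\vee K}&\to&A\otimes W^K\\ \downarrow&&\downarrow\\ A\otimes W^J&\to&A\end{matrix}
\qquad\qquad
\text{(V)}\ \ \begin{matrix}A\otimes W^{S^0\vee S^0}&\to&A\otimes W\otimes W\\ \downarrow&&\downarrow\\ A&\to&A\otimes W.\end{matrix}
$$
The maps in (F) are projections. In (V), the top map sends the two generators $x,y$ to $ab,b$, and the right map sets $b=0$. Call a functor on $\mathrm{Weil}$ *affine* if it sends all squares (F) to pullbacks, and *microlinear* if it also sends all squares (V) to pullbacks.

A *tangent ∞-category* is an ∞-category $\mathcal X$ with a monoidal functor $\mathrm{Weil}\to\mathrm{End}(\mathcal X)$, $A\mapsto T^A$, such that $A\mapsto T^AM$ is microlinear for every $M$. It suffices to require (V) for $A=\mathbb N$, since it can be applied to $T^AM$. Put $T=T^W$. We say $\mathcal X$ *has negatives* if the shear $x\mapsto x+y$, $y\mapsto y$ induces equivalences on $TM\times_MTM$. It is *cartesian* if it has finite products preserved by $T$.

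Let $\mathcal P=\mathrm{Fun}(\mathrm{Weil},\mathcal S)$, and let $\mathcal P_0$ consist of the functors with $F(\mathbb N)=*$. These are canonically pointed. The ∞-category $\mathcal P_0$ is presentable, with colimits computed objectwise in pointed spaces. Put $D_A=\mathrm{Weil}(A,-)$ and $D=D_W$. Then $D_{A\otimes B}=D_A\times D_B$.

Let $\mathcal F\subset\mathcal P_0$ consist of the microlinear functors with connected values. The right map in each tangent square has a section, and delooping preserves pullbacks of groups along split surjections. Hence
$$G\mapsto BG\quad\text{is an equivalence from formal groups to }\mathcal F.\tag{2}$$

For $F\colon\mathrm{Weil}\to\mathcal S_*$, define
$$\delta F(A)=\mathrm{fib}\big(F(A\otimes W)\to F(A)\big),\qquad \mathrm{cr}_nF=(\delta^nF)(\mathbb N).$$
For $F\in\mathcal P_0$ and $n\geq1$ we have $\mathrm{cr}_nF=\mathrm{Map}(D^{\wedge n},F)$. The vertical lift $x\mapsto ab$ induces maps $\delta F\to\delta^2F$, $D^{\wedge(n+1)}\to D^{\wedge n}$ and $\mathrm{cr}_nF\to\mathrm{cr}_{n+1}F$. We call all of them $\ell$.

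**Lemma 2.1.** *Let $F\colon\mathrm{Weil}\to\mathcal S_*$ be affine.*

1. *$F$ has connected values if and only if all $\mathrm{cr}_nF$, $n\ge0$, are connected. A map between such functors is an equivalence if it is one on every $\mathrm{cr}_n$.*
2. *If $F$ has connected values, it is microlinear if and only if $\ell\colon\mathrm{cr}_nF\to\mathrm{cr}_{n+1}F$ is an equivalence for all $n\ge1$.*

*Proof.* The functor $\delta F$ is affine, and there is a split fibre sequence
$$\delta F(A)^{K\setminus *}\to F(A\otimes W^K)\to F(A).$$
If $F$ has connected values, the splitting shows that $\delta F$ does too, so all $\mathrm{cr}_nF$ are connected. The remaining claims of part 1 follow from this sequence by induction on the number of tensor factors, for all $F$ at once.

For part 2, since $F(A)$ is connected, (V) becomes a pullback exactly when the map of vertical fibres
$$\delta F(A)\times\delta F(A)\to\delta F(A\otimes W)$$
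is an equivalence. Setting $a=0$ makes this a map over the connected space $\delta F(A)$, where the source maps by its second projection. On fibres it is $\ell\colon\delta F(A)\to\delta^2F(A)$. Now apply part 1 to $\ell\colon\delta F\to\delta^2F$. ∎

## 3. Multilinear parts

Functor categories with values in spectra carry the objectwise tensor product.

### Finitely many variables

Fix a finite set $S$, and consider functors of $K=(K_s)\in\mathrm{Fin}_*^S$. For $r\in\mathbb N^S$ and $U\subset S$, put
$$K^r=\Sigma^\infty\bigwedge_sK_s^{\wedge r_s},\qquad K_U=\bigwedge_{s\in U}K_s.$$
The representables $\Sigma^\infty_+\prod_s K_s^{n_s}$ are finite sums of the $K^r$, so the $K^r$ generate $\mathrm{Fun}(\mathrm{Fin}_*^S,\mathrm{Sp})$. By the Yoneda lemma, $K^r$ corepresents the $r$-th cross effect (compare [Pi]).

Let $\mathcal E_S$ be the full subcategory of functors satisfying $X(J\vee J')\simeq X(J)\times_{X(*)}X(J')$ in each variable. Equivalently, the $r$-th cross effect vanishes whenever some $r_s\ge2$. This subcategory is closed under limits and colimits. Its reflector $L_S$ is the localization killing those $K^r$. Since $K^r\otimes K^{r'}=K^{r+r'}$, this localization is symmetric monoidal.

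Define $\partial_UX=\mathrm{map}(\Sigma^\infty K_U,L_SX)$. Comparing cross effects gives
$$L_SX\simeq\bigoplus_{U\subset S}K_U\wedge\partial_UX.$$
Thus on $\mathcal E_S$ the functors $\partial_U$ preserve limits and colimits and jointly detect equivalences. Setting the variables outside $U$ equal to $*$ does not change $\partial_U$.

Since $L_S$ kills $K_U\wedge K_{U'}$ when $U$ meets $U'$, we obtain the product rule
$$\partial_U(X_1\otimes\dots\otimes X_n)\simeq\bigoplus_{U=U_1\sqcup\dots\sqcup U_n}\partial_{U_1}X_1\otimes\dots\otimes\partial_{U_n}X_n.\tag{3}$$
Permuting the tensor factors permutes the summands accordingly.

We use Segal's theorem [Se] in the following form: $V\mapsto\Omega^\infty(-\wedge V)$ is an equivalence from connective spectra to grouplike functors $\mathrm{Fin}_*\to\mathcal S$ that take finite wedges to products.

**Lemma 3.1.** *If $V$ is connective and $\emptyset\ne B\subset S$, the counit induces $L_S\Sigma^\infty\Omega^\infty(K_B\wedge V)\simeq K_B\wedge V$.*

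*Proof.* For $Z\in\mathcal E_S$, we must show that $\Omega^\infty$ identifies maps $K_B\wedge V\to Z$ with pointed maps $\Omega^\infty(K_B\wedge V)\to\Omega^\infty Z$. Choose $s\in B$. Both sources vanish at $K_s=*$, so we may replace $Z$ by its summand vanishing there. That summand has the form $K_s\wedge Z'$. For fixed values of the other variables in source and target, the claim is Segal's theorem. Take the end over those variables. ∎

### Functors on Weil algebras

For a functor $X$ on $\mathrm{Weil}$, put $X|_S(K)=X(\bigotimes_sW^{K_s})$. If $X$ takes values in spectra, put $\partial_SX=\partial_S(X|_S)$. We write $\partial_n$ when $S=\{1,\dots,n\}$.

**Lemma 3.2.** *Let $S\ne\emptyset$, and let $J$ be a finite pointed set. Then*
$$\partial_S\Sigma^\infty D_{W^J}\simeq\bigoplus_{J\setminus *}\mathbb S.$$
*The $j$-th generator is represented by the morphism that sends $x_j$ to the product of the generators of $W^{\otimes S}$, and the other generators to $0$.*

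*Proof.* A nonzero, nonconstant monomial of $\bigotimes_s W^{K_s}$ consists of a nonempty $U\subset S$ and a non-base point of $K_U$. Two monomials have product zero exactly when their sets $U$ meet. So $D_{W^J}|_S(K)$ is the groupoid of finite sets whose elements carry labels $(j,U,k)$, with the sets $U$ pairwise intersecting.

Morphisms of $\mathrm{Fin}_*^S$ relabel elements or delete them. Hence the sets of cardinality at most $r$ form a subfunctor. The $r$-th quotient of this exhaustive filtration is
$$\Big(\bigvee_{(j_i,U_i)_{i\le r}}K_{U_1}\wedge\dots\wedge K_{U_r}\Big)_{h\Sigma_r},$$
where the $U_i$ intersect pairwise. For $r\ge2$ its suspension spectrum is killed by $L_S$. For $r=1$, only the summands with $U_1=S$ contribute to $\partial_S$. ∎

Let $\mathcal E\subset\mathrm{Fun}(\mathrm{Weil},\mathrm{Sp})$ consist of the affine functors. These are the $X$ with $X|_S\in\mathcal E_S$ for all $S$. Let $L$ be the reflector, and put $m=L\Sigma^\infty D$.

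**Proposition 3.3.**

1. *The localization $L$ is symmetric monoidal, and $(LX)|_S\simeq L_S(X|_S)$. The restrictions $\mathcal E\to\mathcal E_S$ are symmetric monoidal, preserve limits and colimits, and jointly detect equivalences.*
2. *On $\mathcal E$, the object $m^{\otimes n}$ corepresents $\partial_n$. We have $\partial_0m=0$ and $\partial_1m=\mathbb S$, generated by the identity. For $n\ge1$, the map $\ell\colon\partial_nm\to\partial_{n+1}m$ is an equivalence.*
3. *There is a colimit-preserving symmetric monoidal functor $I\colon\mathcal E\to\mathrm{Sp}$ with $I(m)=\mathbb S$. It sends $\ell\colon m\otimes m\to m$ to the identity of $\mathbb S$.*

*Proof.* (1) The localization is generated by the maps $\Sigma^\infty_+D_A\otimes\sigma$ and their shifts, where
$$\sigma\colon\Sigma^\infty D_{W^J}\oplus\Sigma^\infty D_{W^K}\to\Sigma^\infty D_{W^{J\vee K}}.$$
This class is stable under tensoring with representables, so $L$ is symmetric monoidal. By Lemma 3.2, $\sigma$ is an equivalence on every $\partial_U$. By (3), so is each generating map. Hence $X|_S\to(LX)|_S$ is an $L_S$-equivalence with local target. It follows that the symmetric monoidal functor $X\mapsto L_S(X|_S)$ factors through $L$. Finally, limits and colimits in $\mathcal E$ are objectwise, and every Weil algebra has the form $\bigotimes_s W^{K_s}$.

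(2) We have $m^{\otimes n}=L\Sigma^\infty D^{\wedge n}$ for $n\geq 1$, so the first claim is the Yoneda lemma. The others follow from Lemma 3.2, because $\ell$ carries the stated generator to the stated generator.

(3) Let $\mathbb S[A]$ be the sum of spheres indexed by the nonzero monomials of $A$. This is a symmetric monoidal functor of $A$, since it factors through spans of finite sets. Since $\otimes$ is the coproduct in $\mathrm{Weil}$, the objectwise tensor product is Day convolution. Hence
$$\Sigma^\infty_+D_A\mapsto\mathbb S[A]^\vee$$
extends to a colimit-preserving symmetric monoidal functor on $\mathrm{Fun}(\mathrm{Weil},\mathrm{Sp})$. Inspecting monomials shows that $\mathbb S[-]$ is affine, so this extension factors through $L$. The claims about $m$ and $\ell$ are read off from $x\mapsto ab$. ∎

Call $X\in\mathcal E$ *constant* if $\partial_0X=0$ and $\ell\colon\partial_nX\to\partial_{n+1}X$ is an equivalence for all $n\ge1$. Constant objects are closed under limits and colimits. For constant $X$, the evaluation map $m\otimes\partial_1X\to X$ is an equivalence on $\partial_0$ and $\partial_1$, hence on every $\partial_n$. Therefore
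$$I\colon\ \partial_1X=\mathrm{map}(m,X)\longrightarrow I(X)\quad\text{is an equivalence for constant }X.\tag{4}$$

## 4. Koszul duality

Let $\mathcal C$ be a stable presentably symmetric monoidal ∞-category. For a symmetric sequence $O$, write $O\circ X=\bigoplus_{n\ge1}(O(n)\otimes X^{\otimes n})_{h\Sigma_n}$. The free $\mathbb L$-algebra is $\mathrm{Free}(X)=\mathbb L\circ X$, and $\mathbb L(2)=\Sigma^{-1}\mathbb S$.

Let $\cot\colon\mathrm{Alg}_{\mathbb L}(\mathcal C)\to\mathcal C$ be left adjoint to the trivial algebra functor, with unit $\epsilon\colon h\to\cot h$. We use the following standard facts; see [Heu], [BCN, Prop. 3.28] and [BH, §2].

* **(K1)** $\cot\mathrm{Free}(X)=X$, and $\epsilon$ is the projection onto the linear term.
* **(K2)** The comonad $\cot\circ\,\mathrm{triv}$ is $X\mapsto\bigoplus_{n\ge1}(X^{\otimes n})_{h\Sigma_n}$. Composing with norm maps turns its coalgebras into nonunital cocommutative coalgebras. Thus $\cot$ lifts to a functor $\mathrm{CE}\colon\mathrm{Alg}_{\mathbb L}(\mathcal C)\to\mathrm{coCAlg}^{\mathrm{nu}}(\mathcal C)$.
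* **(K3)** Filtering the bar construction by the number of inputs gives a natural exhaustive filtration of $\cot h$. Its first stage is $\epsilon$, and its graded pieces are $(h^{\otimes n})_{h\Sigma_n}$.

These constructions commute with colimit-preserving symmetric monoidal functors.

Now let $\mathcal C$ be $\mathcal E$ or $\mathcal E_S$, and let $\mathcal C_+$ be the kernel of $\partial_\emptyset$. For $X\in\mathcal C_+$, formula (3) shows that $\partial_U(X^{\otimes n})$ is an induced $\Sigma_n$-spectrum, and is zero for $n>|U|$. Hence
$$\partial_U(O\circ X)\simeq\bigoplus_{\pi}O(|\pi|)\otimes\bigotimes_{B\in\pi}\partial_BX,\tag{5}$$
where $\pi$ runs over the partitions of $U$. With (K3), this gives the following for $h\in\mathrm{Alg}_{\mathbb L}(\mathcal C_+)$.

> **(∗)** The cofibre of $\epsilon\colon\partial_Uh\to\partial_U\cot h$ has a natural finite filtration whose pieces are the spectra $\bigotimes_{B\in\pi}\partial_Bh$, for the partitions $\pi$ of $U$ with at least two blocks.

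The next proposition is a version of pronilpotent Koszul duality [FG, Prop. 4.1.2], [Heu, Thm. 14.17]. We include the argument for our two cases.

**Proposition 4.1.** *$\mathrm{CE}\colon\mathrm{Alg}_{\mathbb L}(\mathcal C_+)\to\mathrm{coCAlg}^{\mathrm{nu}}(\mathcal C_+)$ is an equivalence.*

*Proof.* By (∗) and induction on $|U|$, the functor $\cot$ is conservative.

Call a cosimplicial spectrum *good* if its totalization commutes with tensoring by any spectrum. Split objects are good, and good objects are closed under fibres and extensions. They are also closed under levelwise tensor products, and totalization preserves these products, because $\Delta^{\mathrm{op}}$ is sifted.

Let $h^\bullet$ be a cosimplicial algebra with $\cot h^\bullet$ split. By (∗) and induction, each $\partial_Uh^\bullet$ is good. Applying (∗) again shows that $\cot$ preserves the totalization of $h^\bullet$. By the Barr–Beck–Lurie theorem, $\cot$ is comonadic, with the comonad of (K2).

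It remains to identify the coalgebras, which we do as in [BH, §2.2]. The norm map
$$\bigoplus_{n\ge1}(X^{\otimes n})_{h\Sigma_n}\to\prod_{n\ge1}(X^{\otimes n})^{h\Sigma_n}$$
is an equivalence: after applying $\partial_U$, the actions are induced and only finitely many terms are nonzero. The same holds if every $X^{\otimes n}$ is tensored with a fixed object. So tensor products preserve the limit on the right. By the dual of [HA, §3.1.3], that limit is the cofree nonunital cocommutative coalgebra on $X$.

The forgetful functor from cocommutative coalgebras thus has a right adjoint. It is conservative and creates split totalizations, so it is comonadic. The norm map identifies its comonad with that of (K2). ∎

## 5. Proof of Theorem A

### Step 1. The adjunction

For $F\in\mathcal P_0$, the diagonal makes $CF=L\Sigma^\infty F$ a nonunital cocommutative coalgebra in $\mathcal E_+$. The functor $C$ preserves colimits, since colimits of coalgebras are computed on underlying objects. It preserves finite products, since $L\Sigma^\infty_+$ is symmetric monoidal and the product of counital cocommutative coalgebras is their tensor product. Define
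$$\Lambda=\mathrm{CE}^{-1}C\colon\mathcal P_0\to\mathrm{Alg}_{\mathbb L}(\mathcal E_+),\qquad \mathfrak L=I\Lambda\colon\mathcal P_0\to\mathrm{Alg}_{\mathbb L}(\mathrm{Sp}).$$
Both preserve colimits and finite products. So $\mathfrak L$ has a right adjoint $R$, given by
$$R(g)(A)=\mathrm{Map}(\mathfrak LD_A,g).$$

The same construction gives product-preserving functors $C_S$ and $\Lambda_S$ on functors $\mathrm{Fin}_*^S\to\mathcal S$ that are contractible at $(*,\dots,*)$. By Proposition 3.3(1) and the naturality of $\mathrm{CE}$, we have $(\Lambda F)|_S\simeq\Lambda_S(F|_S)$, compatibly with $\epsilon$.

The natural map $F\to\Omega^\infty CF$ induces maps
$$u\colon\mathrm{cr}_nF\to\Omega^\infty\partial_nCF.$$
Both $u$ and $\epsilon\colon\partial_n\Lambda F\to\partial_nCF$ commute with $\ell$, because both come from natural transformations of functors on $\mathrm{Weil}$.

### Step 2. If $g$ is 1-connective, then $R(g)\in\mathcal F$

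Let $n\ge1$. We have $C(D^{\wedge n})=m^{\otimes n}$, and $\partial_k(m^{\otimes n})=0$ for $k<n$. By (∗), $\partial_k\Lambda(D^{\wedge n})=0$ for $k<n$, and $\epsilon$ is an equivalence on $\partial_n$.

Since $m^{\otimes n}$ corepresents $\partial_n$, its identity map lifts through $\epsilon$ to a map $m^{\otimes n}\to\Lambda(D^{\wedge n})$. The induced map from the free algebra is an equivalence on $\cot$, hence an equivalence:
$$\mathrm{Free}(m^{\otimes n})\simeq\Lambda(D^{\wedge n}).\tag{6}$$
Therefore $\mathfrak L(D^{\wedge n})=\mathrm{Free}(\mathbb S)$ and $\mathrm{cr}_nR(g)=\Omega^\infty g$.

By the definition of $L$, the functor $C$ sends the squares of representables associated with (F) to pushouts. So $R(g)$ is affine. By Lemma 2.1(1) it has connected values.

It remains to compute $\ell$. Under (6), $\Lambda(\ell)$ is an element of $\pi_0\partial_{n+1}\mathrm{Free}(m^{\otimes n})$. Decompose this group by (5). By (K1), the one-block component is $\ell\colon m^{\otimes(n+1)}\to m^{\otimes n}$, which $I$ sends to the identity.

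Any other contributing partition has at least two blocks, each of size at least $n$. This forces $n=1$ and the partition into two singletons. That component lifts to a map $m\otimes m\to\mathbb L(2)\otimes m\otimes m$, which $I$ sends to some $c\in\pi_0\mathbb L(2)$.

Thus $\ell\colon\mathrm{cr}_nR(g)\to\mathrm{cr}_{n+1}R(g)$ is the identity of $\Omega^\infty g$ when $n\ge2$, and is
$$x\mapsto x+c\,[x,x]$$
when $n=1$. The second term factors through the diagonal $\Omega^\infty g\to\Omega^\infty g\wedge\Omega^\infty g$. The diagonal $S^i\to S^i\wedge S^i$ is null for $i\ge1$, so
$$\ell\ \text{ induces the identity on }\pi_i\Omega^\infty g\ \text{ for all }i\ge1.\tag{7}$$
As $\Omega^\infty g$ is connected, $\ell$ is an equivalence. Lemma 2.1(2) now gives $R(g)\in\mathcal F$.

### Step 3. If $F\in\mathcal F$, then $\Lambda F$ is constant

Write $F=BG$, and regard the formal group $G$ as an object of $\mathcal P_0$. By Segal's theorem, $G(W^K)=\Omega^\infty(K\wedge V)$ for a connective spectrum $V$. We first show that $\Lambda G$ is constant.

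Fix $S=\{1,\dots,n\}$ with $n\geq 1$. For a group-valued functor $H$ on $\mathrm{Fin}_*^S$ and $s\in S$, multiplication gives an equivalence of pointed functors
$$\mathrm{fib}\big(H\to H|_{K_s=*}\big)\times H|_{K_s=*}\xrightarrow{\ \simeq\ }H.$$
Both factors are again group-valued. Applying this in each variable gives an equivalence of pointed functors
$$G|_S\simeq\prod_{\emptyset\ne B\subset S}G_B.\tag{8}$$
Here $G_B$ is obtained by taking the fibre in the variables of $B$ and setting the others to $*$.

The homomorphism $x_{(k_s)}\mapsto\prod_{s\in B}x_{k_s}$ induces a natural map $G(W^{K_B})\to G_B(K)$. When every $K_s$ is $S^0$, this is an iterate of $\ell$. It is then an equivalence, by looping Lemma 2.1(2) for $F$. Both sides take wedges to products in each variable of $B$. Hence
$$G_B\simeq\Omega^\infty(K_B\wedge V).$$

Lemma 3.1 gives $C_SG_B=K_B\wedge V$. At most one block of a partition can equal $B$. So (∗) and induction on $|U|$ show that $\epsilon\colon\partial_U\Lambda_SG_B\to\partial_UC_SG_B$ is always an equivalence. In particular $\partial_S\Lambda_SG_B=0$ for $B\ne S$, and $\partial_S\Lambda_SG_S=V$.

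Since $\Lambda_S$ preserves products, the inclusion of the factor $G_S$ in (8) induces an equivalence $\partial_S\Lambda_SG_S\simeq\partial_n\Lambda G$. In particular $\partial_n\Lambda G$ is connective. That inclusion also gives a commutative diagram
$$
\begin{matrix}
\pi_*G_S(S^0,\dots,S^0)&\xrightarrow{\ \cong\ }&\pi_*\partial_SC_SG_S&\xleftarrow{\ \cong\ }&\pi_*\partial_S\Lambda_SG_S\\
\downarrow{\scriptstyle\cong}&&\downarrow&&\downarrow{\scriptstyle\cong}\\
\pi_*\mathrm{cr}_nG&\xrightarrow{\ u\ }&\pi_*\partial_nCG&\xleftarrow{\ \epsilon\ }&\pi_*\partial_n\Lambda G.
\end{matrix}
$$
The top left map is bijective by Lemma 3.1. The middle vertical map is injective, because $G_S$ is a retract of $G|_S$.

Thus $u$ and $\epsilon$ are injective and have the same image. They identify $\pi_*\partial_n\Lambda G$ with $\pi_*\mathrm{cr}_nG$, compatibly with $\ell$. Since $\ell$ is bijective on the latter groups, $\Lambda G$ is constant.

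Finally, $F$ is the realization of the bar construction $[k]\mapsto G^k$. Both $\Lambda$ and the forgetful functor to $\mathcal E$ preserve finite products and realizations. So $\Lambda F$ is constant.

### Step 4. The equivalence

Let $F=BG\in\mathcal F$, so that $F(W^K)=\Omega^\infty(K\wedge\Sigma V)$. By (4), (∗) and Lemma 3.1, the underlying spectrum of $\mathfrak LF$ is
$$I\Lambda F\simeq\partial_1\Lambda F\simeq\partial_1CF\simeq\Sigma V,$$
which is 1-connective. Together with Step 2, this shows that $\mathfrak L\dashv R$ restricts to an adjunction between $\mathcal F$ and 1-connective $\mathbb L$-algebras.

At $W$, the unit $F\to R\mathfrak LF$ is the composite
$$F(W)=\mathrm{Map}(D,F)\to\mathrm{Map}(\Lambda D,\Lambda F)=\Omega^\infty\partial_1\Lambda F\to\Omega^\infty I\Lambda F.$$
The first map, followed by the equivalence $\epsilon$, is $u$. This is an equivalence by Lemma 3.1. The second map is an equivalence by (4). Since $F$ and $R\mathfrak LF$ both lie in $\mathcal F$, Lemma 2.1 shows that the unit is an equivalence.

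Moreover $R(g)(W)=\Omega^\infty g$, so $R$ is conservative on 1-connective algebras. The restricted adjunction is therefore an equivalence. Combining it with (2) gives the equivalence $\mathrm{Lie}(G)=\Sigma^{-1}\mathfrak L(BG)$, with underlying spectrum $V$.

### Step 5. The bracket

Let $E=\Sigma D\vee\Sigma D$, with tautological classes $v,w\in\pi_1E(W)$. Because the projections are split, $\pi_1\mathrm{cr}_2E$ is the subgroup of $\pi_1E(W\otimes W)$ killed by both $a=0$ and $b=0$. It contains the commutator of $v_a$ and $w_b$. This commutator is therefore a map $\omega\colon\Sigma(D\wedge D)\to E$.

By (6), $\Lambda\omega$ is an element of $\pi_1\partial_2\mathrm{Free}(\Sigma m\oplus\Sigma m)$. It vanishes under both projections $E\to\Sigma D$. By (5), it thus lies in the mixed summand $\mathbb L(2)\otimes\Sigma m\otimes\Sigma m$. Applying $I$ gives $\mathfrak L\omega=k[v,w]$ for some integer $k$.

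Now let $G$ be any formal group. Two classes $v,w\in\pi_0G(W)$ define a map $E\to BG$. The commutator of $v_a$ and $w_b$ equals $\ell(z)$ for a unique $z$. Applying $\mathfrak L$ and using (7) gives $z=k[v,w]$.

To find $k$, take the formal group
$$G(A)=\ker\big(GL_2(\mathbb Z\otimes A)\to GL_2(\mathbb Z)\big).$$
Here $z=vw-wv$ in $M_2(\mathbb Z)$. For the matrix units $v=e_{11}$ and $w=e_{12}$ we get $z=e_{12}$, which forces $k=\pm1$. If $k=-1$, replace the natural identification of the underlying spectrum with $V$ by its negative. This gives (1) and completes the proof of Theorem A. ∎

## 6. Vector fields

### Proof of Theorem B

The following is the ∞-categorical form of Garner's enrichment [Ga]. The action of $\mathrm{Weil}^{\mathrm{op}}$ on $\mathcal X^{\mathrm{op}}$ extends by colimits to an action of $(\mathcal P,\times)$ on $\mathrm{Fun}(\mathcal X,\mathcal S)$. The endomorphism object of $\mathrm{Map}(M,-)$ is a monoid in $\mathcal P$ [HA, §4.7.1]. By the Yoneda lemma it is
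$$\mathrm{End}_M(A)=\mathrm{Map}(M,T^AM).$$
We order the multiplication so that $f\cdot g=\mu\circ T^Ag\circ f$, where $\mu$ is induced by the multiplication $A\otimes A\to A$.

Let $H_M(A)$ be the fibre of $\mathrm{End}_M(A)\to\mathrm{End}_M(\mathbb N)$ over the identity. Let $G_M(A)$ be its group of units. The functor $\mathrm{End}_M$ is microlinear, and taking fibres or units preserves limits. So $G_M$ is a formal group.

The space $H_M(W)$ is the space of vector fields on $M$. Their addition is the monoid homomorphism
$$H_M(W)\times H_M(W)\simeq H_M(W^{S^0\vee S^0})\to H_M(W).$$
By the Eckmann–Hilton argument it agrees up to homotopy with multiplication. Since $\mathcal X$ has negatives, $G_M(W)=H_M(W)$. Define $\mathfrak X(M)=\mathrm{Lie}(G_M)$.

Now suppose that $\mathcal X$ is a 1-category. Let $a$ correspond to the outer factor of $T^2M$, and put
$$p=v_aw_b=Tw\circ v,\qquad q=w_bv_a=\tau\circ Tv\circ w,$$
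where $\tau$ is the flip. Rosický's bracket is the vector field $z$ with $p-q=\lambda_2(w,z)$ [AB, §2.4]. Here the difference is taken in the bundle $T^2M\to TM$ given by $a=0$, and $\lambda_2$ is induced by the top map of (V).

Addition in this bundle is a group homomorphism on the fibre product, and the zero over $w$ is $w_b$. Hence $p+q=pw_b^{-1}q$ and $p-q=pq^{-1}w_b$. Likewise $\lambda_2$ induces a homomorphism, so $\lambda_2(w,z)=\ell(z)w_b$. Therefore $\ell(z)=pq^{-1}$, which is formula (1). ∎

Without negatives, the same proof gives a spectral Lie algebra of those vector fields that have a negative.

Theorem A also differentiates groups. If $H$ is a group object in a cartesian tangent ∞-category and $U$ is any object, then
$$A\mapsto\mathrm{fib}\big(\mathrm{Map}(U,T^AH)\to\mathrm{Map}(U,H)\big)$$
is a formal group. So the $U$-families of tangent vectors at the identity form a spectral Lie algebra, naturally in $U$ and $H$.

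### Proof of Theorem C

By Theorem A, the given Lie algebra is $\mathrm{Lie}(G)$ for a formal group $G$. Let $\mathcal Y$ be the ∞-category of objects of $\mathcal P$ with a right $G$-action. Then $\mathcal P$ acts on $\mathcal Y$ by cartesian product. The functor $D_A\times-$ has the right adjoint
$$T^AY=Y(A\otimes-),$$
on which $G$ acts through $G\to G(A\otimes-)$. Passing to right adjoints gives a monoidal functor $\mathrm{Weil}\to\mathrm{End}(\mathcal Y)$, as in [Ch2, §1].

Let $\mathcal X\subset\mathcal Y$ consist of those $Y$ whose underlying functor is microlinear and inverts the shear of $A\otimes W^{S^0\vee S^0}$ for every $A$. This subcategory is closed under limits and under each $T^A$. Limits are objectwise, so $\mathcal X$ is a cartesian tangent ∞-category with negatives.

Let $M=G$, with the action by right translation. The shear induces an endomorphism of the split extension $G(A\otimes W^{S^0\vee S^0})\to G(A)$. On the kernel $\delta G(A)^2$, it is $(s,t)\mapsto(s,st)$ by Eckmann–Hilton. It is therefore an equivalence, and $M\in\mathcal X$.

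By adjunction, $\mathrm{End}_M$ is, up to reversing the multiplication, the endomorphism monoid in $\mathcal P$ of the free right $G$-module of rank one. That monoid is $G$, which is equivalent to its opposite by inversion. Since $G(\mathbb N)=*$, we get $G_M\simeq G$ and $\mathfrak X(M)\simeq\mathrm{Lie}(G)$.

A discrete spectral Lie algebra is an algebra over the classical Lie operad in abelian groups. This is exactly an abelian group with a bilinear antisymmetric bracket satisfying the Jacobi identity. In this case $G$ takes discrete values, by (8). The set-valued objects of $\mathcal X$ then form a 1-category containing $M$. By [Le] it is a cartesian Rosický tangent category. ∎

## 7. Differentiable stacks

A *Lie ∞-groupoid* is a simplicial manifold $X_\bullet$ whose horn maps $X_q\to\Lambda^q_iX$ are surjective submersions. The horn spaces are then manifolds, built by iterated pullback along submersions [Hen, §2]. It is a *Lie $n$-groupoid* if the horn maps are diffeomorphisms for $q>n$.

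Let $\mathrm{Sh}$ be the ∞-topos of sheaves of spaces on manifolds. Its equivalences are detected by the stalks at $0\in\mathbb R^d$, $d\geq0$ [ADH, App. A]. Let $\mathrm{Stk}_n\subset\mathrm{Sh}$ be the full subcategory of realizations $|X_\bullet|$ of Lie $n$-groupoids. For $n=1$ this is the (2,1)-category of differentiable stacks.

### Proof of Theorem D

The functors $T^A$ on manifolds preserve open covers and finite intersections of open subsets. Their colimit-preserving extensions to presheaves therefore preserve local equivalences. So the action of $\mathrm{Weil}$ extends to $\mathrm{Sh}$, with $T^A|X_\bullet|=|T^AX_\bullet|$.

Each $T^A$ preserves surjective submersions and pullbacks along submersions. It therefore commutes with horn spaces and preserves Lie $n$-groupoids. Hence the action restricts to $\mathrm{Stk}_n$.

A tangent square applied to $X_\bullet$ is a levelwise pullback. Its right map has the form $T_kY_\bullet\to Y_\bullet$, where $Y_\bullet=T^BX_\bullet$ and $T_k$ is the $k$-fold fibre power of the tangent bundle. The relative horn maps are
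$$T_kY_q\longrightarrow Y_q\times_{\Lambda^q_iY}T_k\Lambda^q_iY.$$
These are fibrewise surjective maps of vector bundles over $Y_q$, because the horn maps of $Y_\bullet$ are submersions. They have local sections, so $T_kY_\bullet\to Y_\bullet$ is a Kan fibration on every stalk.

The square is thus a homotopy pullback on every stalk. Stalks preserve colimits and finite limits, so its realization is a pullback in $\mathrm{Sh}$, and hence in $\mathrm{Stk}_n$.

Finally, the shear is a levelwise diffeomorphism, and both realization and the levelwise tangent functor preserve finite products. So the tangent structure is cartesian and has negatives. ∎
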